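\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\K}{\mathcal{K}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{A short proof that selfishness need not be bad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, M\"ohring, Chen and Xu showed that the price of anarchy (PoA) of a non-atomic congestion game with regularly varying cost functions tends to 1 as the total demand $T$ grows, however this demand is divided among the user groups. Their proof decomposes the game along subsequences and runs an induction over limit games. We give a self-contained proof of about one page that compares the equilibrium and the optimum directly. It rests on a weighted form of the variational inequality for equilibria. For polynomial cost functions of degree at most $\beta$, the same computation gives $\PoA=1+O(T^{-1/(\beta(\beta+1))})$ for all demand vectors. Separately, we prove their more abstract decomposition theorem without induction, under an endpoint condition that regularly varying functions satisfy. An example shows that this condition cannot be omitted.
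\end{abstract}

\section{Introduction}

Drivers in a crowded city choose their routes without regard to the delay they cause to others. How much could a central planner save? The usual measure is the \emph{price of anarchy} (PoA) \cite{KP}, the cost of a Wardrop equilibrium \cite{Wardrop} divided by the least possible cost.

The answer depends on the amount of traffic. In Pigou's network \cite{Pigou}, a demand $T\ge1$ chooses between two roads with travel times $z^\beta$ and $1$ at load $z$. The equilibrium costs $T$, and the planner saves an amount smaller than 1 that does not depend on $T$. This can be almost the whole cost when $T=1$, but it is negligible when $T$ is large.

Wu, M\"ohring, Chen and Xu \cite{WMCX} proved that the PoA tends to 1 in every non-atomic congestion game with regularly varying cost functions, along every demand sequence with $T\to\infty$. The difficulty is that demands may grow at different speeds. A group with demand $n$ on linear resources and a group with demand $n^{2/3}$ on quadratic resources both incur a cost of order $n^2$. Neither can be ignored, no common rescaling of the loads captures both, and the two groups may also share resources.

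\subsection{Our contributions}

We prove this theorem in full generality without separating the groups (Theorem~\ref{thm:main}). Let $x$ be an equilibrium with cost $M$, and let $\rho_a$ be the regular variation index of the cost function $\tau_a$ of resource $a$. We show that the planner saves at most
\[
\sum_{a,b:\ \rho_a>\rho_b}(\rho_a-\rho_b)\,x_a\,\tau_b(x_b)+o(M).
\]
Each term multiplies the \emph{load} of a steeper resource by the \emph{unit cost} of a flatter one. Such a product is $o(M)$, simply because neither resource has total cost above $M$. The argument needs no subsequences, limit games or induction. It is complete in Section~\ref{sec:rv} and Appendices~\ref{app:vi}--\ref{app:rv}.

For polynomials the error terms are explicit. This gives a convergence rate for arbitrary degrees and arbitrary demand vectors (Theorem~\ref{thm:rate}), a case left open in the summary of \cite{WMCX}.

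The theorem in \cite{WMCX} also asserts an intermediate property, called \emph{scalability by decomposition}, from which the convergence is deduced there. We do not need it, but we treat it in Section~\ref{sec:dec} so that the whole statement is covered. We verify the property and give a short proof that it implies convergence under an endpoint condition. Without that condition the implication is false (Example~\ref{ex}).

\subsection{Related work}

Worst-case bounds on the PoA of non-atomic games begin with Roughgarden and Tardos \cite{RT}. They are now usually derived from the variational inequality for equilibria \cite{Smith} and an estimate for each single resource, see \cite{Roughgarden,CSS}. Computations on road networks \cite{YGJ,OCW} indicated that the PoA is close to 1 under heavy traffic.

Colini-Baldeschi, Cominetti and Scarsini \cite{CCS} brought regular variation into this question and proved convergence for parallel links. Together with Mertikopoulos \cite{CCMS}, they treated general networks in which the cost functions can be compared with one benchmark function and the costliest groups keep a positive share of the demand.

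The closest work is \cite{WMCX}, which removes both restrictions. It sorts the groups by the growth of their demands, constructs a limit game for each class, and shows inductively that the classes decouple. The same method is used in \cite{WMX}, and in \cite{WMRX} for atomic games. We know of no other proof for arbitrary demand sequences. Convergence rates are known for polynomials when the groups have fixed shares of the demand \cite{CCMS}, and for certain cost functions with a common index \cite{WMCX,WM}.

Several of our ingredients are classical. When all cost functions are monomials of one degree, the social cost is proportional to the potential of Beckmann et al.\ \cite{BMW}, so equilibria are optimal \cite{DS}. An approximate version of this comparison is used for BPR functions in \cite{WMCX}. Karamata's theorem \cite{BGT} makes it available for each regularly varying function separately, but with a factor $1+\rho_a$ that depends on the resource. What we add is a way to handle these unequal factors, namely Lemma~\ref{lem:vi} combined with Lemma~\ref{lem:rv}b).

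\subsection{Outline of the paper}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states the results and deduces the main theorem from two lemmas. Section~\ref{sec:poly} treats polynomials, and Section~\ref{sec:sum} concludes. The Appendix contains the remaining proofs. Numbered statements of \cite{WMCX} refer to its arXiv text.

\section{Model and preliminaries}\label{sec:model}

\subsection{Non-atomic congestion games and the price of anarchy}

A \emph{game} has a finite set $A$ of resources and a finite set $\K$ of groups. Group $k$ has a demand $d_k\ge0$ and its own finite non-empty set $\S_k$ of strategies, each a non-empty subset of $A$. The total demand is $T=\sum_kd_k$. Resource $a$ has a continuous, non-decreasing cost function $\tau_a:[0,\infty)\to[0,\infty)$ that is not identically zero.

A \emph{profile} $f$ assigns amounts $f_s\ge0$ to the strategies, with $\sum_{s\in\S_k}f_s=d_k$ for each $k$. Loads, strategy costs and the social cost are
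\[
f_a=\sum_{s\ni a}f_s,\qquad \tau_s(f)=\sum_{a\in s}\tau_a(f_a),\qquad C(f)=\sum_{a\in A}f_a\,\tau_a(f_a).
\]
An \emph{SO profile} minimizes $C$. An \emph{NE profile} is a profile $x$ with $\tau_s(x)\le\tau_{s'}(x)$ whenever $s,s'\in\S_k$ and $x_s>0$. Both exist, and all NE profiles have the same cost \cite{BMW}. For an NE profile $x$ and an SO profile $y$ we write
\[
p_a=\tau_a(x_a),\qquad M=C(x),\qquad \PoA(d)=M/C(y).
\]
In every profile some resource carries at least $T/|A|$. Hence
\begin{equation}\label{eq:large}
M\ge C(y)=\Omega(T)\qquad\text{as }T\to\infty .
\end{equation}
The constants in all asymptotic notation may depend on the strategies and the cost functions.

\subsection{Asymptotically well designed games and regular variation}

A demand sequence is \emph{unbounded} if $T\to\infty$ along it. Following \cite{WMCX}, a game is \emph{asymptotically well designed} if its PoA tends to 1 along every unbounded sequence.

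A cost function $\tau_a$ is \emph{regularly varying} if $\tau_a(tz)/\tau_a(z)$ has a finite positive limit as $z\to\infty$, for every $t>0$. This limit is multiplicative and non-decreasing in $t$, so it equals $t^{\rho_a}$ for an \emph{index} $\rho_a\ge0$. A smaller index means slower growth:
\begin{equation}\label{eq:compare}
\rho_b<\rho_a,\ t>0\quad\Longrightarrow\quad \tau_b(tz)=o(\tau_a(z))\quad\text{as }z\to\infty.
\end{equation}
Indeed, the quotient $h(z)=\tau_b(tz)/\tau_a(z)$ is continuous for large $z$, and $h(2z)/h(z)\to2^{\rho_b-\rho_a}<1$. So the maximum of $h$ on $[2^j,2^{j+1}]$ eventually decays geometrically.

\section{Our main results}\label{sec:main}

\subsection{Games with regularly varying cost functions}\label{sec:rv}

\begin{theorem}[Wu, M\"ohring, Chen and Xu \cite{WMCX}]\label{thm:main}
If all cost functions of a game are regularly varying, then $\PoA(d)\to1$ as $T\to\infty$, uniformly in the demand vector $d$. That is, the game is asymptotically well designed.
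\end{theorem}

We use two lemmas. The first holds in every game. With equal weights it is the usual variational inequality, and in general it bounds the error caused by weighting the resources differently.

\begin{lemma}[Weighted variational inequality]\label{lem:vi}
Let $x$ be an NE profile and $y$ any profile for the same demands. For all weights $w_a\ge0$,
\[
\sum_{a}w_a\,p_a\,(x_a-y_a)\ \le\sum_{a,b:\ w_a>w_b}(w_a-w_b)\,x_a\,p_b .
\]
\end{lemma}

The second concerns only the cost functions. Part a) is a form of Karamata's theorem.

\begin{lemma}[Two estimates]\label{lem:rv}
Let $\tau_a$ and $\tau_b$ be regularly varying. As $M\to\infty$, the following hold uniformly over all $u,v\ge0$ with $u\tau_a(u)\le M$ and $v\tau_b(v)\le M$.
\begin{itemize}
\item[a)] $u\tau_a(u)=(1+\rho_a)\int_0^u\tau_a(z)\,dz+o(M)$.
\item[b)] If $\rho_a>\rho_b$, then $u\tau_b(v)=o(M)$.
\end{itemize}
\end{lemma}

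The lemmas are proved in Appendices~\ref{app:vi} and~\ref{app:rv}.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $x$ be an NE profile and $y$ an SO profile. By \eqref{eq:large}, $M=C(x)\to\infty$. Every term $x_a\tau_a(x_a)$ and $y_a\tau_a(y_a)$ is at most $M$. Therefore
\begin{equation}\label{eq:chain}
\begin{aligned}
C(x)-C(y)
&=\sum_a(1+\rho_a)\int_{y_a}^{x_a}\tau_a(z)\,dz+o(M)&&\text{by Lemma~\ref{lem:rv}a)}\\
&\le\sum_a(1+\rho_a)\,p_a\,(x_a-y_a)+o(M)&&\text{as $\tau_a$ is non-decreasing}\\
&\le\sum_{a,b:\ \rho_a>\rho_b}(\rho_a-\rho_b)\,x_a\,\tau_b(x_b)+o(M)&&\text{by Lemma~\ref{lem:vi}, }w_a=1+\rho_a\\
&=o(M)&&\text{by Lemma~\ref{lem:rv}b).}
\end{aligned}
\end{equation}
Dividing by $M$ gives $0\le1-1/\PoA(d)\le o(1)$.\hfill$\square$

\subsection{Games scalable by decomposition}\label{sec:dec}

We now turn to the framework of \cite{WMCX}. Neither Theorem~\ref{thm:main} nor Section~\ref{sec:poly} depends on this subsection.

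Fix an unbounded demand sequence and suppress its index. A set $\K'\subseteq\K$ with total demand $T'>0$ defines a \emph{subgame}, which consists of these groups and the resources in their strategies. The normalized load $f_a/T'$ in this subgame lies in $I_a$, where $I_a=\{1\}$ if $a$ belongs to all strategies of the subgame, and $I_a=[0,1]$ otherwise.

\begin{definition}[Limit game, see \cite{WMCX}]
The subgame has a \emph{limit game} with scaling factors $g>0$ if $d_k/T'$ converges to some $\delta_k$ for each $k\in\K'$, and the following hold.
\begin{itemize}
\item[(L1)] $\sigma_a(t)=\lim\tau_a(tT')/g\in[0,\infty]$ exists for $t\in I_a\setminus\{0\}$. If $0\in I_a$, put $\sigma_a(0)=\sigma_a(0+)$.
\item[(L2)] Each $\sigma_a$ is identically $\infty$, or is finite and continuous on $I_a$. In the latter case $a$ is \emph{tight}.
\item[(L3)] Every group has a \emph{tight strategy}, i.e., one whose resources are all tight.
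\item[(L4)] In the game with demands $\delta_k$ and cost functions $\sigma_a$, where $0\cdot\infty=0$, the NE profiles are optimal and have a cost $c>0$.
\end{itemize}
\end{definition}

\begin{definition}[Decomposition]
A \emph{decomposition} is a partition of $\K$ into classes $\K_1,\dots,\K_{m+1}$, with total demands $T_1,\dots,T_{m+1}$, such that:
\begin{itemize}
\item[(D1)] $d_l=o(d_k)$ whenever $l$ lies in a later class than $k$.
\item[(D2)] $T_{m+1}$ is bounded. The class $\K_{m+1}$ may be empty.
\item[(D3)] For $u\le m$, the subgame of $\K_u$ has a limit game, with scaling factors $g_u$ and NE cost $c_u$.
\end{itemize}
A game is \emph{scalable by decomposition} \cite{WMCX} if every unbounded sequence has a subsequence with a decomposition in which, for each $u\le m$, the demands in $\K_u$ tend to infinity and their ratios have finite positive limits.
\end{definition}

Let $R_u=\sum_{v>u}T_v$. For $u\le m$ we have $R_u=o(T_u)$, but the later classes can still push a load slightly above $T_u$, where (L1) gives no control. We therefore consider the \emph{endpoint condition}
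\begin{equation}\label{eq:E}
\tau_a(T_u+R_u)/g_u\to\sigma_a(1)\quad\text{for each $u\le m$ and each tight resource $a$ of class $\K_u$.}\tag{E}
\end{equation}

\begin{theorem}[Decomposition theorem]\label{thm:dec}
If an unbounded sequence has a decomposition that satisfies \eqref{eq:E}, then the NE cost and the SO cost are both $(1+o(1))\sum_{u\le m}c_uT_ug_u$. In particular, the PoA tends to 1.
\end{theorem}

The proof in Appendix~\ref{app:dec} measures every class against $M$, which makes an induction unnecessary. If all groups form one class, then \eqref{eq:E} is part of (L1), and we recover the result on scalable games \cite[Theorem~3.1]{WMCX}.

The next lemma and Theorem~\ref{thm:main} together give the literal statement of \cite[Theorem~3.3]{WMCX}. The lemma is proved in Appendix~\ref{app:scal}, with the scaling factors chosen as in \cite{WMCX}.

\begin{lemma}\label{lem:scal}
A game with regularly varying cost functions is scalable by decomposition, and its decompositions can be chosen to satisfy \eqref{eq:E}.
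\end{lemma}

Theorem~3.2 and Corollary~3.2 of \cite{WMCX} assert the convergence without \eqref{eq:E}. With the definitions recalled above, they fail in that generality.

\begin{example}[Scalable by decomposition, but not asymptotically well designed]\label{ex}
\upshape
Group 1 has the single strategy $\{a\}$. Group 2 has the strategies $\{a,b\}$ and $\{b'\}$, with $\tau_b(z)=\tau_{b'}(z)=z^2$. Put $N_j=2^{2^j}$ for $j\ge0$. Let $\tau_a$ equal $1$ on $[0,2]$ and $N_j$ on $[N_j+1,N_{j+1}]$, and interpolate linearly in between. Note that $\tau_a(z)\le z+1$.

The class $\{1\}$ has $I_a=\{1\}$, so it has a limit game with $g=\tau_a(T')$. A class containing group 2, with $\delta_2>0$, has a limit game with $g=(T')^2$, $\sigma_a=0$ and $\sigma_b(t)=\sigma_{b'}(t)=t^2$. So the game is scalable by decomposition.

Now take $d=(N,2\sqrt N)$ with $N=N_j$ and $j\ge1$. Then $\tau_a(N)=\sqrt N$ and $\tau_a(N+1)=N$. In an NE profile, at least one unit of group 2 uses $\{a,b\}$. Otherwise this strategy would cost at most $N+1$, while the used strategy $\{b'\}$ would cost at least $(2\sqrt N-1)^2>N+1$. Hence $M\ge N^2$. Sending all of group 2 to $b'$ gives a profile of cost $9N^{3/2}$. Thus $\PoA(d)\ge\sqrt N/9\to\infty$.
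\end{example}

\section{Results for games with polynomial cost functions}\label{sec:poly}

The index of a polynomial is its degree, and the estimates of Lemma~\ref{lem:rv} then hold with a power saving. Inserting them into \eqref{eq:chain} gives the following rate, see Appendix~\ref{app:rate}.

\begin{theorem}\label{thm:rate}
If all cost functions are polynomials of degree at most $\beta$, where $\beta\ge1$, then
\[
\PoA(d)=1+O\big(T^{-1/(\beta(\beta+1))}\big)\qquad\text{as }T\to\infty,
\]
uniformly in the demand vector $d$.
\end{theorem}

The rates in \cite{CCMS,WMCX} are faster, but they restrict the demands or the degrees. We do not claim that our exponent is optimal.

\section{Summary}\label{sec:sum}

Under heavy traffic, the social cost of a resource is close to $1+\rho_a$ times its potential. An equilibrium satisfies the variational inequality with these weights up to cross terms, and the cross terms are negligible. These two facts prove that games with regularly varying cost functions are asymptotically well designed.

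The proof also covers the variant in the summary of \cite{WMCX}, in which strategy $s$ consumes an amount $r(a,s)\ge0$ of resource $a$. The right-hand side of Lemma~\ref{lem:vi} is then multiplied by the ratio of the largest to the smallest positive $r(a,s)$. The best exponent in Theorem~\ref{thm:rate} remains to be determined.

\appendix
\section{Appendix: mathematical proofs}

\subsection{Proof of Lemma~\ref{lem:vi}}\label{app:vi}

Put
\[
q_s=\sum_{a\in s}w_ap_a,\qquad \mu_k=\min_{s\in\S_k}q_s,\qquad e_a=\sum_{b:\ w_b<w_a}(w_a-w_b)\,p_b\ \ge0 .
\]
Consider $s\in\S_k$ with $x_s>0$. Let $a$ be a resource of largest weight in $s$, and let $s'\in\S_k$ attain $\mu_k$. The equilibrium condition gives
\[
q_s\le w_a\tau_s(x)\le w_a\tau_{s'}(x)=q_{s'}+\sum_{b\in s'}(w_a-w_b)\,p_b\le\mu_k+e_a .
\]
In particular, $q_s\le\mu_k+\sum_{a\in s}e_a$. Multiplying by $x_s$ and summing over all strategies yields
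\[
\sum_aw_ap_ax_a\le\sum_kd_k\mu_k+\sum_ax_ae_a .
\]
Since $\sum_aw_ap_ay_a=\sum_sy_sq_s\ge\sum_kd_k\mu_k$, the lemma follows.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:rv}}\label{app:rv}

Suppose that $h$ is continuous on $[0,\infty)$ and $h(u)=o(u\tau_a(u))$ as $u\to\infty$. For every $\epsilon>0$ there is then a constant $K_\epsilon$ with $|h(u)|\le\epsilon\,u\tau_a(u)+K_\epsilon$ for all $u$. So $h(u)=o(M)$ uniformly on $\{u:u\tau_a(u)\le M\}$. We use this observation twice.

\smallskip\noindent\textbf{Proof of a).} The integrand in the middle of
\[
\frac{1}{u\tau_a(u)}\int_0^u\tau_a(z)\,dz=\int_0^1\frac{\tau_a(tu)}{\tau_a(u)}\,dt\ \longrightarrow\ \int_0^1t^{\rho_a}dt=\frac1{1+\rho_a}\qquad(u\to\infty)
\]
lies in $[0,1]$, so the limit holds by dominated convergence. Now take $h(u)=u\tau_a(u)-(1+\rho_a)\int_0^u\tau_a$.

\smallskip\noindent\textbf{Proof of b).} Fix $\epsilon>0$. Either $u\le\epsilon v$ or $v<u/\epsilon$, so
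\[
u\tau_b(v)\le\epsilon\,v\tau_b(v)+u\tau_b(u/\epsilon).
\]
The first term is at most $\epsilon M$. By \eqref{eq:compare}, the observation applies to $h(u)=u\tau_b(u/\epsilon)$, so the second term is $o(M)$. As $\epsilon$ was arbitrary, b) follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:dec}}\label{app:dec}

Let $x$ be an NE profile and $y$ an SO profile, and let $x_a^u,y_a^u$ be the loads caused by class $\K_u$. Put $L_k=\min_{s\in\S_k}\tau_s(x)$, so that $M=\sum_kd_kL_k$.

It suffices to prove the claim along some subsequence of any given subsequence. So we may assume, for each $u\le m$, that the restrictions of $x/T_u$ and $y/T_u$ to $\K_u$ converge to profiles $\xi$ and $\eta$ of the limit game of that class. We may also assume that
\[
\lambda_u=\lim T_ug_u/M\qquad\text{and}\qquad\pi_k=\lim T_uL_k/M\quad(k\in\K_u)
\]
exist in $[0,\infty]$. We omit the index $u$ on $\xi$, $\eta$ and $\sigma$. Whenever $t_n\to t$ within $I_a$,
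\begin{align}
\liminf\ \tau_a(t_nT_u)/g_u&\ge\sigma_a(t)&&\text{if }t>0,\label{eq:inf}\\
\limsup\ \tau_a(t_nT_u+R_u)/g_u&\le\sigma_a(t)&&\text{if $a$ is tight.}\label{eq:sup}
\end{align}
Inequality \eqref{eq:inf} is immediate if $I_a=\{1\}$. Otherwise, compare with a fixed $t'<t$ and let $t'\to t$, using (L2). Inequality \eqref{eq:sup} follows from \eqref{eq:E} if $t=1$. Otherwise, compare with a fixed $t'>t$ and use $R_u=o(T_u)$.

\smallskip\noindent\textbf{The SO cost.} By monotonicity, $C(y)\ge\sum_{u\le m}\sum_ay_a^u\tau_a(y_a^u)$. By \eqref{eq:inf} and (L4), the inner sum divided by $T_ug_u$ has lower limit at least $\sum_a\eta_a\sigma_a(\eta_a)\ge c_u$. Hence
\begin{equation}\label{eq:lower}
M\ge C(y)\ge(1-o(1))\sum_{u\le m}c_uT_ug_u .
\end{equation}
In particular, all $\lambda_u$ are finite.

\smallskip\noindent\textbf{The NE cost.} Let $u\le m+1$ and $b\in A$. If a group $k$ of an earlier class uses $b$ in $x$, then $p_b\le L_k\le M/d_k$, and $T_up_b=o(M)$ by (D1). Otherwise $x_b\le x_b^u+R_u$. In both cases
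\begin{equation}\label{eq:sep}
T_u\,p_b\le T_u\,\tau_b(x_b^u+R_u)+o(M).
\end{equation}
By \eqref{eq:sep} and (D2), class $\K_{m+1}$ contributes only $O(1)+o(M)=o(M)$ to $M$.

Now let $u\le m$ and $k\in\K_u$, and write $\sigma_s(\xi)=\sum_{b\in s}\sigma_b(\xi_b)$. By \eqref{eq:sep} and \eqref{eq:sup},
\[
\pi_k\le\lambda_u\sigma_s(\xi)\qquad\text{for every tight }s\in\S_k .
\]
So $\pi_k$ is finite by (L3), and the share of class $\K_u$ in $M$ tends to $\sum_{k\in\K_u}\delta_k\pi_k$. We claim that this equals $\lambda_uc_u$.

The claim is clear if $\lambda_u=0$, so let $\lambda_u>0$. A strategy $s\in\S_k$ with $\xi_s>0$ is eventually used in $x$. Then $L_k=\tau_s(x)\ge\sum_{b\in s}\tau_b(x_b^u)$, and \eqref{eq:inf} gives $\pi_k\ge\lambda_u\sigma_s(\xi)$. Thus $\xi$ is an NE profile of the limit game, in which group $k$ pays $\pi_k/\lambda_u$ per unit. This proves the claim.

The shares sum to 1, so $\sum_{u\le m}\lambda_uc_u=1$. This means that $M=(1+o(1))\sum_{u\le m}c_uT_ug_u$, and \eqref{eq:lower} completes the proof.\hfill$\square$

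\subsection{Proof of Lemma~\ref{lem:scal}}\label{app:scal}

Pass to a subsequence on which all demands, and all ratios of unbounded demands, converge in $[0,\infty]$. Put the bounded groups into $\K_{m+1}$ and sort the others into classes by order of growth. This gives (D1) and (D2). For $u\le m$ let
\[
g_u=\max_{k\in\K_u}\ \min_{s\in\S_k}\ \max_{a\in s}\ \tau_a(T_u).
\]
On a further subsequence, $g_u=\tau_b(T_u)$ for a fixed resource $b$, and all limits $\alpha_a=\lim\tau_a(T_u)/g_u$ exist in $[0,\infty]$. Then $\sigma_a(t)=\alpha_at^{\rho_a}$ for $t>0$, which gives (L1) and (L2).

Since $\max_k\min_s\max_a\alpha_a=1$, every group has a tight strategy, and some group has a resource with $\alpha_a\ge1$ in each of its strategies. All $\delta_k$ are positive, so the NE cost of the limit game is positive.

By \eqref{eq:compare}, $0<\alpha_a<\infty$ forces $\rho_a=\rho_b$. On profiles that use only tight strategies, the limit cost is therefore $1+\rho_b$ times the potential $\sum_a\int_0^{f_a}\sigma_a$, which NE profiles minimize \cite{BMW}. This proves (L3) and (L4).

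Finally, monotonicity, regular variation and $R_u=o(T_u)$ give $\tau_a(T_u+R_u)/\tau_a(T_u)\to1$, which implies \eqref{eq:E}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Put $\gamma=1/(\beta(\beta+1))$ and let $M\ge1$. If $u\tau_a(u)\le M$, then $u=O(M^{1/(1+\rho_a)})$. The error in Lemma~\ref{lem:rv}a) is a polynomial in $u$ of degree at most $\rho_a$, so it is $O(M^{\rho_a/(1+\rho_a)})\subseteq O(M^{1-\gamma})$. In Lemma~\ref{lem:rv}b) we have $1+\rho_b\le\rho_a\le\beta$, and hence
\[
u\tau_b(v)=O\Big(M^{\frac1{1+\rho_a}+1-\frac1{1+\rho_b}}\Big)\subseteq O(M^{1-\gamma}).
\]
So \eqref{eq:chain} holds with $O(M^{1-\gamma})$ in place of $o(M)$. By \eqref{eq:large}, $1-1/\PoA(d)=O(M^{-\gamma})\subseteq O(T^{-\gamma})$.\hfill$\square$

\end{document}
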